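\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\EE{\mathcal E}
\def\LL{\mathcal L}
\def\DD{\mathcal D}
\def\<{\langle}
\def\>{\rangle}
\def\eps{\varepsilon}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\MI}{MI}
\DeclareMathOperator{\Div}{div}
\def\Id{\mathrm{Id}}

\begin{document}

\title[Wang's criterion without the dimension]{A dimension free form of Wang's criterion for logarithmic Sobolev and Super Poincar\'e inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

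\begin{abstract}
Let $\mu=e^{-V}dx$ be a probability measure on $\R^n$ with $\nabla^2V\ge-\kappa$. We prove that if the linear functionals are subgaussian with variance $\sigma^2$, and $\kappa\sigma^2$ is below a universal threshold, then $\mu$ satisfies a logarithmic Sobolev inequality with constant $C\sigma^2$, where $C$ is universal. An additive defect in the hypothesis passes linearly to the conclusion. Hence Wang's criterion, and its analogues for the Super Poincar\'e inequalities beyond the gaussian one, need only be checked on one dimensional marginals, and then give constants independent of $n$.
\end{abstract}

\maketitle

\section{\bf Introduction.}

Logarithmic Sobolev inequalities are useful largely because their consequences do not involve the dimension. Once uniform convexity is lost, however, the usual criteria for proving them give constants which do. The purpose of this paper is to remove the dimension from one of the most used among these criteria, due to Wang. We first fix the setting.

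Let $\mu$ be a probability measure on $\R^n$ and $\EE(f,f)=\int|\nabla f|^2d\mu$. Unless otherwise stated, test functions are smooth and compactly supported. We consider the defective logarithmic Sobolev inequality (DLSI)
\begin{equation}\label{DLSI}
\Ent_\mu(f^2):=\int f^2\log\frac{f^2}{\mu(f^2)}\,d\mu\le C_{LS}\,\EE(f,f)+D_{LS}\,\mu(f^2),
\end{equation}
written (LSI) when $D_{LS}=0$, and the Super Poincar\'e inequality (SPI)
\begin{equation}\label{SPI}
\mu(f^2)\le r\,\EE(f,f)+\beta(r)\,\mu(|f|)^2\qquad\textrm{for all }r>0 .
\end{equation}
The curvature assumption, with $\kappa\ge0$, is
\begin{itemize}
\item[{\bf C}$(\kappa)$] $\mu=e^{-V}dx$, and $V+\kappa|x|^2/2$ is convex with values in $(-\infty,+\infty]$.
\end{itemize}

Wang \cite{W97,W01} proved that {\bf C}$(\kappa)$ implies (LSI) as soon as $\int e^{\lambda|x|^2}d\mu<\infty$ for some $\lambda>\kappa/2$. Cattiaux, Guillin, Wang and Wu \cite{CGWW} recovered a version of this result with the Lyapunov function $e^{a|x|^2}$, and obtained a scale of (SPI) from the functions $e^{a|x|^b}$; see also \cite{Bob,BK}. These criteria measure the size of $|x|$, which is of order $\sqrt n$ for the standard gaussian measure. Their constants therefore deteriorate with $n$ even in this example. E.~Milman \cite{Mil} gave a dimension free criterion, but its hypothesis is the gaussian concentration of \emph{all} Lipschitz functions, a property which one usually hopes to deduce from (LSI).

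We shall only assume something on \emph{linear} functions, namely, for some $\sigma>0$ and $D\ge0$,
\begin{itemize}
\item[{\bf G}$(\sigma,D)$] $\displaystyle\log\int e^{\<\theta,x\>}d\mu\le\frac{\sigma^2|\theta|^2}2+D$ \ for all $\theta\in\R^n$.
\end{itemize}
Our main result, Theorem \ref{thmmain}, says that {\bf C}$(\kappa)$ and {\bf G}$(\sigma,D)$ imply (DLSI) with $C_{LS}=C\sigma^2$ and $D_{LS}=CD$, provided $C\kappa\sigma^2\le1$. Here $C$ is a universal constant.

The case $\kappa=D=0$ is a conjecture of Bizeul \cite{Biz}. It is the gaussian counterpart of the Kannan--Lov\'asz--Simonovits (KLS) conjecture, for which we refer to the recent proof in \cite{BKL}. The bounds $C\sigma^2n^{1/2}$ and $C\sigma^2n^{1/4}$ for this case are in \cite{Biz} and \cite{LZ}, and the preprint \cite{OAI} gives the dimension free bound. To our knowledge no dimension free result of this kind was available when $\kappa>0$. In this range the analogous statement for the Poincar\'e inequality is actually false (Remark \ref{remsharp}). We use neither the KLS theorem nor the result of \cite{OAI}, but we borrow several ideas from the latter; they are listed in Remark \ref{remcredit}.

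Here is how the proof goes. Suppose that (DLSI) has a nontrivial extremal measure $\nu$, for a constant which is much larger than $\sigma^2$ and much smaller than $1/\kappa$. After scaling, Bochner's formula shows that the Hessian of its log-density has Rayleigh quotient about $1$ in $L^2(\nu)$, and that it lives in directions along which the potential is flat. Condition {\bf G} forces these directions to depend strongly on the point. For a field of symmetric matrices with this property, the logarithmic Sobolev inequality yields a Rayleigh quotient at least about $2$, a contradiction. This argument does not see metastable states, which may exist a priori when $\kappa>0$. They are excluded by a separate transportation argument.

Section \ref{secgene} contains the theorem and its reduction to two propositions. These are proved in sections \ref{sectrans} and \ref{secext}, with the tools of section \ref{secgauss}. Section \ref{secappl} gives the applications to Wang's criterion, to (SPI) and to concentration, together with some counterexamples. The universal constants we obtain are very large.

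\section{\bf A general result.}\label{secgene}

\subsection{Statement.}
The letters $c,C$ denote positive universal constants, which may change from line to line. We write $H(\nu|\mu)$ for the relative entropy and $W_2$ for the quadratic Wasserstein distance.

\begin{theorem}\label{thmmain}
There is a universal constant $C$ with the following property. Let $n\ge1$ and let $\mu$ be a probability measure on $\R^n$ satisfying {\bf C}$(\kappa)$ and {\bf G}$(\sigma,D)$, with $C\kappa\sigma^2\le1$. Then for all test functions $f$ and all probability measures $\nu$,
\begin{enumerate}
\item[(1)] \quad $\Ent_\mu(f^2)\le C\sigma^2\,\EE(f,f)+CD\,\mu(f^2)$,
\smallskip
\item[(2)] \quad $W_2^2(\nu,\mu)\le C\sigma^2\,\big(H(\nu|\mu)+D\big)$,
\smallskip
\item[(3)] \quad $\Ent_\mu(f^2)\le C\sigma^2(1+D)^2\,e^{C\kappa\sigma^2D}\,\EE(f,f)$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{remcredit}
The following ideas come from \cite{OAI}: to study an extremal measure after a gaussian convolution, to use the fact that it inherits (LSI), to test it against translations, and to apply (LSI) to gaussian observations with a variable covariance, integrated over scales. There the contradiction is reached through an exact prediction formula, a long hierarchy of symmetric tensors and an asymptotic commutation of matrices. We replace these steps by the factor $2$ mentioned in the introduction (Lemma \ref{lemmatrix}), together with Lemmas \ref{lemlinear}, \ref{lembochner} and \ref{lemtrunc}.

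The proof in \cite{OAI} starts by scaling the logarithmic Sobolev constant to $1$. This is harmless for $\kappa=0$. For $\kappa>0$ the constant might be larger than $1/\kappa$, and then the scaling destroys the curvature assumption. Proposition \ref{proptrans} resolves this difficulty. It requires working with defective inequalities even if $D=0$. \hfill$\diamondsuit$
\end{remark}

\subsection{Notation and classical facts.}
The euclidean and Hilbert--Schmidt norms are both denoted by $|\cdot|$, and $\|\xi\|_2^2=\E|\xi|^2$. The centered gaussian measure with covariance $s\,\Id$ is $\gamma_s$. The letters $G,G'$ stand for standard gaussian vectors, independent of everything introduced before them. If $X$ has law $\nu$ we write $H(X|\mu)$ for $H(\nu|\mu)$. Mutual information is denoted by $\MI(X;Z)$.

We call a measure \emph{regular} if it is of the form $\mu_0*\gamma_\delta$, with $\delta>0$ and $\mu_0$ compactly supported. Such a measure has gaussian tails, and a smooth potential with bounded Hessian. For a regular $\pi$ let $I(\nu|\pi)=4\int|\nabla\sqrt{d\nu/d\pi}|^2d\pi$ be the Fisher information, and set
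$$\DD_\pi(a)=\sup\Big\{H(\nu|\pi)-\frac a2\,I(\nu|\pi)\ ;\ I(\nu|\pi)<\infty\Big\}\ \ge0 .$$
This is the best $D_{LS}$ in \eqref{DLSI} for $\pi$ and $C_{LS}=2a$. Tensorization of entropy and the gaussian (LSI) give
\begin{equation}\label{eqtensor}
\DD_{\pi^{\otimes N}}(a)\le N\,\DD_\pi(a),\qquad \DD_{\pi*\gamma_s}(a+s)\le\DD_\pi(a).
\end{equation}

By the Bakry--\'Emery criterion, a measure $\eta$ whose potential is $\frac1a$-uniformly convex satisfies $H(\cdot|\eta)\le\frac a2I(\cdot|\eta)$, $W_2^2(\cdot,\eta)\le2aH(\cdot|\eta)$, and the Poincar\'e inequality with constant $a$ (see \cite{BGL}).

Now let $\pi=e^{-U}dx$ be regular and satisfy {\bf C}$(\kappa)$. Let $P_t$ be the semigroup generated by $\Delta-\nabla U\cdot\nabla$. Let $\nu,\nu'$ have finite entropy, let $(X_0,X_1)$ be an optimal coupling of $\nu$ and $\nu'$, and put $W=W_2(\nu,\nu')$. We shall use the following facts (\cite{OV,AGS} for the first three, \cite{W10} for the last).
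\begin{enumerate}
\item[(F1)] For $0\le t\le1$,
$$H\big((1-t)X_0+tX_1\,|\,\pi\big)\le(1-t)H(\nu|\pi)+tH(\nu'|\pi)+\tfrac\kappa2\,t(1-t)W^2.$$
\item[(F2)] If $I(\nu|\pi)<\infty$, then
$$H(\nu|\pi)-H(\nu'|\pi)\le\E\big\<\nabla\log\tfrac{d\nu}{d\pi}(X_0),X_0-X_1\big\>+\tfrac\kappa2W^2.$$
\item[(F3)] If $I(\nu|\pi)<\infty$, then $\frac d{dt}H(\nu P_t|\pi)=-I(\nu P_t|\pi)$ and $W_2(\nu,\nu P_t)\le te^{\kappa t}\sqrt{I(\nu|\pi)}$.
\item[(F4)] $H(\nu'P_t|\nu P_t)\le\big(\frac\kappa2+\frac1{4t}\big)W^2$ (log-Harnack inequality).
\end{enumerate}

\subsection{Reduction to two propositions.}

\begin{proposition}\label{proptrans}
Let $\mu$ be regular and satisfy {\bf C}$(10^{-4})$ and {\bf G}$(1,D)$. Then for all $\nu$, with $C_1=10^4$,
$$W_2^2(\nu,\mu)\le C_1\big(H(\nu|\mu)+D+\DD_{\mu*\gamma_1}(2)\big).$$
\end{proposition}

\begin{proposition}\label{propext}
For each $L\ge1$ there exist $s,\eps\in(0,1)$, depending only on $L$, with the following property. Let $\mu$ be regular and satisfy {\bf C}$(\eps)$ and {\bf G}$(\eps,D)$, and let $\pi=\mu*\gamma_s$. Then $\DD_\pi(1)$ is finite and attained, and no maximizer $\nu$ satisfies
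\begin{equation}\label{eqcritical}
I(\nu|\pi)>0\quad\textrm{and}\quad H(\nu|\pi)+D\le L\,I(\nu|\pi).
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thmmain}]
We may assume that $\mu$ is regular. Indeed, let $\mu_k$ be obtained by conditioning $\mu$ on the ball of radius $k$ and convolving with $\gamma_{1/k}$. For large $k$ it satisfies {\bf C}$(2\kappa)$, by Lemma \ref{lemconv} below, and {\bf G}$(2\sigma,D_k)$ with $D_k\to D$. Statements (1) and (3) pass to the weak limit. So does (2): if $\nu_k$ is built from $\nu\ll\mu$ in the same way, then $\limsup H(\nu_k|\mu_k)\le H(\nu|\mu)$, and $W_2$ is weakly lower semicontinuous.

Take $s,\eps$ from Proposition \ref{propext} with $L=15C_1$, and decrease $\eps$ so that $\eps\le1/(8C_1)$. If $\kappa\sigma^2\le\eps^3$, a dilation by $\eps/\sigma$ reduces (1) and (2) to the case where {\bf C}$(\eps)$ and {\bf G}$(\eps,D)$ hold. Let $\pi=\mu*\gamma_s$ and $\DD=\DD_\pi(1)$. By \eqref{eqtensor} we have $\DD_{\mu*\gamma_1}(2)\le\DD$, so that
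\begin{equation}\label{eqT2}
W_2^2(\nu,\mu)\le C_1\big(H(\nu|\mu)+D+\DD\big).
\end{equation}
Fact (F2) with $\nu'=\mu$ gives $H(\nu|\mu)\le4C_1I(\nu|\mu)+W_2^2(\nu,\mu)/(8C_1)$. Together with \eqref{eqT2} this yields
\begin{equation}\label{eqimprove}
H(\nu|\mu)\le5C_1\,I(\nu|\mu)+\tfrac17(D+\DD).
\end{equation}

We claim that $\DD\le D$. Suppose that $\DD>D$, and let $\nu$ attain $\DD_\pi(1)$. By \eqref{eqimprove} and \eqref{eqtensor},
$$\DD+\tfrac12I(\nu|\pi)=H(\nu|\pi)\le\big(5C_1+\tfrac12\big)I(\nu|\pi)+\tfrac27\DD .$$
Hence $0<\DD\le7C_1I(\nu|\pi)$, and $H(\nu|\pi)+D\le\frac12I(\nu|\pi)+2\DD\le L\,I(\nu|\pi)$. This contradicts Proposition \ref{propext} and proves the claim. Now \eqref{eqimprove} and \eqref{eqT2} give (1) and (2).

We return to the original scale to prove (3). Let $t=\sigma^2(1+D)$. Let $f\ge0$ be bounded and Lipschitz, with $\mu(f^2)=1$, and vanish on a set $E$ with $\mu(E)\ge1/2$. We show that
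\begin{equation}\label{eqFK}
\EE(f,f)\ge c\,t^{-1}e^{-C\kappa t}.
\end{equation}
We may assume that $\sigma^2\EE(f,f)\le1$. Then (1) and (2) give $W_2^2(\nu,\mu)\le Ct$ for $\nu=f^2\mu$. By (F4),
$$\mu(E)\log\frac1{\nu P_t(E)}-\log2\le H(\mu|\nu P_t)\le C(1+\kappa t).$$
On the other hand, for the stationary diffusion $(X_t)$,
$$\nu P_t(E)=\E\big[f^2(X_0)1_E(X_t)\big]\le\E\big(f(X_0)-f(X_t)\big)^2\le2t\,\EE(f,f).$$
This proves \eqref{eqFK}. Applying it to the positive and negative parts of a function minus its median, we get a Poincar\'e inequality with constant $Cte^{C\kappa t}$. Statement (3) now follows from (1) and Rothaus' lemma $\Ent_\mu(f^2)\le\Ent_\mu((f-\mu(f))^2)+2\Var_\mu(f)$.
\end{proof}

\section{\bf Gaussian convolution and gaussian observations.}\label{secgauss}

\subsection{Conditional means.}
Let $\mu$ satisfy {\bf C}$(\kappa)$, and let $s>0$ with $\kappa s\le1/2$. Write $\pi=\mu*\gamma_s=e^{-U}dy$. For $X$ of law $\mu$, let $\mu^y$ be the law of $X$ given $X+\sqrt s\,G=y$, and set
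$$b(y)=\int x\,d\mu^y(x),\qquad M(y)=\nabla b(y)=\frac1s\Cov(\mu^y).$$

\begin{lemma}\label{lemconv}
For all $y,y'$ and all probability measures $\nu$,
\begin{enumerate}
\item[(1)] $s\nabla U(y)=y-b(y)$, \ $s\nabla^2U=\Id-M$, \ $0\le M\le2$ \ and \ $-2\kappa\le\nabla^2U\le1/s$;
\item[(2)] $W_2^2(\nu,\mu^y)\le4sH(\nu|\mu^y)$, \ $H(\mu^{y'}|\mu^y)\le|y-y'|^2/s$ \ and \ $W_2(\mu^y,\mu^{y'})\le2|y-y'|$;
\item[(3)] $|M(y)-M(y')|\le6s^{-1/2}|y-y'|$;
\item[(4)] $I(\nu*\gamma_s|\pi)\le\frac4s\,H(\nu|\mu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The potential of $\mu^y$ is $\frac1a$-uniformly convex, with $a=s/(1-\kappa s)\le2s$. The identities in (1) follow by differentiation, and the bounds from $\Cov(\mu^y)\le a$. Since $I(\mu^{y'}|\mu^y)=|y-y'|^2/s^2$, the Bakry--\'Emery criterion gives (2).

Let $\bar X+b(y)$ have law $\mu^y$. For a unit vector $e$ and a symmetric matrix $Q$, the Poincar\'e inequality yields
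$$\<Q,\partial_eM(y)\>=s^{-2}\Cov\big(\<\bar X,e\>,\<Q\bar X,\bar X\>\big)\le s^{-2}\sqrt a\,\sqrt{4a^2|Q|^2},$$
which proves (3).

Define $\nu^y$ from $\nu$ as $\mu^y$ was defined from $\mu$. The gradient of $\log\frac{d(\nu*\gamma_s)}{d\pi}$ at $y$ is the difference of the means of $\nu^y$ and $\mu^y$, divided by $s$. So (4) follows from (2) and from the chain rule for entropy, which gives
\begin{equation}\label{eqchain}
\int H(\nu^y|\mu^y)\,d(\nu*\gamma_s)(y)\le H(\nu|\mu).
\end{equation}
\end{proof}

The next lemma is the form in which condition {\bf G} will be used.

\begin{lemma}\label{lemlinear}
Assume in addition {\bf G}$(\sigma,D)$. For arbitrarily coupled random vectors $X,Y,w,Z$,
\begin{align}
\big\|\E[X|Z]\big\|_2^2&\le2\sigma^2\big(H(X|\mu)+\MI(X;Z)+D\big),\label{eqlin1}\\
\big\|\E[b(Y+w)|Z]\big\|_2^2&\le2\sigma^2\big(H(Y|\pi)+\MI(Y;Z)+D+s^{-1}\|w\|_2^2\big).\label{eqlin2}
\end{align}
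\end{lemma}

\begin{proof}
If $\eta$ has mean $m$, the entropy inequality gives $\<\theta,m\>\le H(\eta|\mu)+D+\sigma^2|\theta|^2/2$ for all $\theta$. Hence $|m|^2\le2\sigma^2(H(\eta|\mu)+D)$. We apply this to the law of $X$ given $Z$, whose entropy has expectation $H(X|\mu)+\MI(X;Z)$, and obtain \eqref{eqlin1}.

For \eqref{eqlin2}, draw $X$ from $\mu^{Y+w}$ given $(Y,w,Z)$, so that $\E[X|Z]=\E[b(Y+w)|Z]$. Consider the entropy of the law of $(Y,X)$ given $Z$, relative to $\pi(dy)\mu^y(dx)$. By the chain rule, convexity and Lemma \ref{lemconv}(2), its expectation is at most $H(Y|\pi)+\MI(Y;Z)+s^{-1}\|w\|_2^2$. The second marginal of the reference measure is $\mu$. So the same bound holds for the law of $X$ given $Z$, relative to $\mu$, and we conclude as before.
\end{proof}

\subsection{Observations.}
Let $\xi$ be a square integrable random vector and $Z=\xi+G'$. The log-density of $Z$ with respect to $\gamma_1$ has gradient $\E[\xi|Z]$. The gaussian (LSI) therefore gives $H(Z|\gamma_1)\le\frac12\|\E[\xi|Z]\|_2^2$. Since $\MI(\xi;Z)=\frac12\|\xi\|_2^2-H(Z|\gamma_1)$, we obtain
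\begin{equation}\label{eqmmse}
\tfrac12\big\|\xi-\E[\xi|Z]\big\|_2^2\le\MI(\xi;Z)\le\tfrac12\|\xi\|_2^2 .
\end{equation}

\begin{lemma}\label{lemobs}
Let the law $\nu$ of $Y$ have a smooth positive density and satisfy {\rm(LSI)} with $C_{LS}=2$. Let $F\in L^2(\nu)$ be a vector field and $\Gamma\ge\Id$ a bounded field of symmetric matrices, both locally Lipschitz. Put
$$\xi=F(Y)+(\Gamma(Y)-\Id)^{1/2}G,\qquad Z=\xi+G'.$$
Then, all functions being evaluated at $Y$,
\begin{multline*}
\E|F|^2+\E\Tr(\Gamma-\Id-\log\Gamma)\le\big\|\E[\xi|Z]\big\|_2^2\\
+\sum_k\E\Big[\<\Gamma^{-1}\partial_kF,\partial_kF\>+\tfrac12\big|\Gamma^{-1/2}\,\partial_k\Gamma\,\Gamma^{-1/2}\big|^2\Big].
\end{multline*}
\end{lemma}

\begin{proof}
Given $Y=y$, the vector $Z$ has a gaussian density $p(z|y)$ with mean $F(y)$ and covariance $\Gamma(y)$. The left hand side is twice the expected entropy of this law relative to $\gamma_1$. It is thus equal to $2\MI(Y;Z)+2H(Z|\gamma_1)$, and we have just bounded the second term. For the first, apply (LSI) to $y\mapsto\sqrt{p(z|y)}$ and integrate in $z$. This gives $2\MI(Y;Z)\le\E|\nabla_y\log p(Z|Y)|^2$. The last quantity is the Fisher information of the gaussian family, which is the sum in the statement.
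\end{proof}

We shall apply this with $\Gamma=c_\tau(B)$, where $B$ is a field of symmetric matrices and
$$c_\tau(p)=\min\big(N,\max(1,p^2/\tau)\big),\qquad N=e^{100},\quad\tau>0 .$$

\begin{lemma}\label{lemmatrix}
Let $B$ be a locally Lipschitz field of symmetric matrices and $\Gamma_\tau=c_\tau(B)$. Then $\Gamma_\tau$ is locally Lipschitz,
$$\int_0^\infty(\Gamma_\tau-\Id)\,d\tau=100\,B^2,\qquad\int_0^\infty\Tr(\Gamma_\tau-\Id-\log\Gamma_\tau)\,d\tau\ge99\,|B|^2,$$
and almost everywhere
$$\int_0^\infty\big|\Gamma_\tau^{-1/2}\,\partial_k\Gamma_\tau\,\Gamma_\tau^{-1/2}\big|^2d\tau\le125\,|\partial_kB|^2 .$$
\end{lemma}

\begin{proof}
A direct computation gives $\int_0^\infty(c_\tau(p)-1)d\tau=p^2\log N$ and $\int_0^\infty\log c_\tau(p)\,d\tau\le p^2$. This proves the first display. Next we claim that for all real $p,q$,
$$J(p,q):=\int_0^\infty\frac{(c_\tau(p)-c_\tau(q))^2}{c_\tau(p)\,c_\tau(q)}\,d\tau\le125\,(p-q)^2 .$$
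Let $|q|\le|p|$. If $|q|\le|p|/10$, we bound the integrand by $c_\tau(p)-1$ and get $J\le100p^2\le125(p-q)^2$. Otherwise we use $1\le c_\tau(p)/c_\tau(q)\le p^2/q^2$. The integrand is then at most $(p^2-q^2)^2/(pq)^2$, and it vanishes for $\tau\ge p^2$. Hence $J\le(p-q)^2(p+q)^2/q^2\le121(p-q)^2$.

Let $B,B'$ be symmetric matrices with orthonormal eigenbases $(e_i),(e'_j)$ and eigenvalues $(p_i),(q_j)$. For any function $h$ we have $\<e_i,(h(B)-h(B'))e'_j\>=(h(p_i)-h(q_j))\<e_i,e'_j\>$. So $c_\tau$ is Lipschitz on symmetric matrices, and
\begin{multline*}
\int_0^\infty\big|c_\tau(B)^{-1/2}\big(c_\tau(B)-c_\tau(B')\big)c_\tau(B')^{-1/2}\big|^2d\tau\\
=\sum_{i,j}J(p_i,q_j)\<e_i,e'_j\>^2\le125\,|B-B'|^2 .
\end{multline*}
We conclude by applying Fatou's lemma to difference quotients.
\end{proof}

With a larger $N$, both $99$ and $125$ can be replaced by $(1+o(1))\log N$. The factor $2$ of the introduction then comes from the coefficient $\frac12$ in Lemma \ref{lemobs}.

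\section{\bf The transportation inequality.}\label{sectrans}

A (DLSI) alone implies no transportation inequality, as two distant gaussian bumps show. We shall see that it does make the gradient of a smoothed Lipschitz function almost constant, after a conditioning whose cost in entropy is controlled. Condition {\bf G} then applies.

\begin{proof}[Proof of Proposition \ref{proptrans}]
Write $\mu_T=\mu*\gamma_T$, $\nu_T=\nu*\gamma_T$, $\DD=\DD_{\mu_1}(2)$, $H=H(\nu|\mu)$ and $W=W_2(\nu,\mu)$. We may assume that $0<H<\infty$ and $\DD<\infty$; in particular $W<\infty$. Put $h=H+10^{-4}W^2$ and $T=257$.
\smallskip

\emph{Step 1: Lipschitz functions.} Let $f$ be $1$-Lipschitz and $u=\nabla(f*\gamma_{256})$. Then $|u|\le1$. Since $\nabla u(x)=\frac1{16}\E[\nabla f(x+16G)\otimes G]$, Bessel's inequality gives $|\nabla u|^2\le1/256$. Let $(X_0,X_1)$ be an optimal coupling of $\mu$ and $\nu$, and let $Y_t=(1-t)X_0+tX_1+G$. Then
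$$\nu_T(f)-\mu_T(f)=\int_0^1\E\<u(Y_t),X_1-X_0\>\,dt .$$
Fix $t$. By (F1) and Lemma \ref{lemconv}(4), the law of $Y_t$ has Fisher information at most $4h$ with respect to $\mu_1$. Let
$$S=256\,(4h+\DD),\qquad Z=\sqrt S\,u(Y_t)+G'.$$
Conditioning on $Z$ adds $\sqrt S\,\nabla u(Y_t)G'$ to the gradient of the log-density of $Y_t$, and this term is centered given $Y_t$. So the law of $Y_t$ given $Z$ has expected Fisher information at most $4h+S/256$. Its expected entropy relative to $\mu_1$ is at least $\MI(Y_t;Z)$. The definition of $\DD$ yields
$$\MI(Y_t;Z)\le4h+\frac S{256}+\DD=\frac S{128}=8h+2\DD .$$
By \eqref{eqmmse}, the vector $\theta=\E[u(Y_t)|Z]$ satisfies $\|u(Y_t)-\theta\|_2\le1/8$. Moreover $|\theta|\le1$ and $\MI(X_i;Z)\le\MI(Y_t;Z)$, so that \eqref{eqlin1} gives
$$|\E\<\theta,X_i\>|\le\big\|\E[X_i|Z]\big\|_2\le\sqrt{2(9h+2\DD+D)},\qquad i=0,1 .$$
Altogether
\begin{equation}\label{eqW1}
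\nu_T(f)-\mu_T(f)\le\frac W8+9\sqrt{h+\DD+D}.
\end{equation}

\emph{Step 2: tensorization.} We follow an idea of Gozlan \cite{Goz}. Apply \eqref{eqW1} to $\mu^{\otimes k}$, $\nu^{\otimes k}$ and the $1$-Lipschitz function
$$f(x_1,\dots,x_k)=\sqrt k\;W_2\Big(\frac1k\sum_i\delta_{x_i},\,\mu_T\Big).$$
The quantities $W^2,h,D,\DD$ are multiplied by at most $k$. We divide by $\sqrt k$ and let $k\to\infty$. Empirical measures converge in expected $W_2$ distance, hence
$$W_2(\nu_T,\mu_T)\le\frac W8+9\sqrt{h+\DD+D}.$$

\emph{Step 3: removing the convolution.} We use Lemma \ref{lemconv}(2) with $s=T$. We have $\nu=\int\nu^y\,d\nu_T(y)$ and $\mu=\int\mu^y\,d\mu_T(y)$; set $\tilde\nu=\int\mu^y\,d\nu_T(y)$. Then $W_2^2(\nu,\tilde\nu)\le4TH$ by \eqref{eqchain}, and $W_2(\tilde\nu,\mu)\le2W_2(\nu_T,\mu_T)$. Therefore
$$W\le33\sqrt H+\frac W4+\frac{18}{100}\,W+18\sqrt{H+\DD+D},$$
which gives $W\le100\sqrt{H+\DD+D}$.
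\end{proof}

\section{\bf Extremal measures.}\label{secext}

This section is devoted to the proof of Proposition \ref{propext}. Given $L$, we fix $s\le10^{-3}$ such that
\begin{equation}\label{eqchoices}
\big(2+4\sqrt{L+10^4}\big)\,s^{1/6}\le\tfrac1{10},
\end{equation}
and we take $\eps\le s$. We keep the notation $\pi,U,b,M$ of section \ref{secgauss}, and put $K=\nabla^2U$ and $\DD=\DD_\pi(1)$. The measure $\pi$ satisfies {\bf C}$(2\eps)$ and {\bf G}$(\sqrt{2s},D)$, and
\begin{equation}\label{eqK}
0\le K_+:=K+2\eps\,\Id\le2/s .
\end{equation}

\subsection{Existence and Euler equation.}

\begin{lemma}\label{lemeuler}
The supremum $\DD$ is finite and attained. Any maximizer is of the form $\nu=e^\phi\pi$ with $\phi$ smooth, and it satisfies {\rm(LSI)} with $C_{LS}=2$. If $v=\nabla\phi$ and $\LL=\Delta+(v-\nabla U)\cdot\nabla$, then
\begin{equation}\label{eqeuler}
\LL v=Kv-v .
\end{equation}
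\end{lemma}

\begin{proof}
The existence argument goes back to Rothaus \cite{Rot}. In it, the constant $C'$ may depend on $\mu$. We have $\pi=\mu_0*\gamma_u$ with $\mu_0$ compactly supported, and condition {\bf G} for large $\theta$ forces $u\le2s$. Since $\log(d\pi/d\gamma_u)$ is Lipschitz, the gaussian transportation and logarithmic Sobolev inequalities give
$$H(\eta|\pi)\le2H(\eta|\gamma_u)+C'\le u\,I(\eta|\gamma_u)+C'\le2u\,I(\eta|\pi)+C'.$$
In particular
\begin{equation}\label{eqapriori}
\Ent_\pi(f^2)\le\pi(|\nabla f|^2)+C'\pi(f^2).
\end{equation}

Thus $\DD<\infty$. Let $g_k^2\pi$, $g_k\ge0$, be a maximizing sequence. By \eqref{eqapriori} its energy and entropy are bounded, so it is tight. By Rellich's theorem we may assume that $g_k\to g$ in $L^2(\pi)$, almost everywhere, and weakly in $W^{1,2}(\pi)$. Let $\Phi(f)=\pi(f^2\log f^2)-2\pi(|\nabla f|^2)$. We apply the Brezis--Lieb lemma \cite{BL} to the convex doubling function $t^2\log(1+t^2)$, which differs from $t^2\log t^2$ by a bounded continuous function. It gives $\Phi(g_k)-\Phi(g_k-g)\to\Phi(g)$. By \eqref{eqapriori}, $\limsup\Phi(g_k-g)\le0$. Hence $\Phi(g)=\DD$.

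Let $L_\pi=\Delta-\nabla U\cdot\nabla$. Any maximizer $g\ge0$ is a weak solution of
$$-2L_\pi g=g\log g^2-\DD g .$$
The nonlinearity is subcritical, so $g$ is $C^2$ by elliptic regularity. It is positive by the strong maximum principle of \cite{Vaz}, and hence smooth. With $\phi=\log g^2$ the equation reads $L_\pi\phi+\frac12|\nabla\phi|^2+\phi=\DD$. Its gradient is \eqref{eqeuler}.

Finally, for a test function $f$,
\begin{align*}
\Ent_\pi(f^2g^2)&=\Ent_\nu(f^2)+\nu(f^2\phi),\\
2\pi(|\nabla(fg)|^2)&=2\nu(|\nabla f|^2)+\nu(f^2\phi)-\DD\,\nu(f^2).
\end{align*}
So the (DLSI) for $\pi$, applied to $fg$, becomes $\Ent_\nu(f^2)\le2\nu(|\nabla f|^2)$.
\end{proof}

From now on we suppose that a maximizer $\nu$ satisfies \eqref{eqcritical}. Let $Y$ have law $\nu$. Functions without an argument are evaluated at $Y$. We write
$$I=I(\nu|\pi)=\E|v|^2,\qquad A=\nabla v=\nabla^2\phi .$$
The symbol $o(1)$ denotes a quantity whose absolute value is bounded by a function of $(L,s,\eps)$ alone, tending to $0$ with $\eps$. In particular it is uniform in $n$, $\mu$ and $D$. Likewise $o(I)=o(1)I$.

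We shall use smooth cutoffs $\chi=\chi_1(\cdot/R)$, where $0\le\chi_1\le1$ is compactly supported and equal to $1$ near the origin. The operator $\LL$ is symmetric for $\nu$, and its drift is in $L^2(\nu)$. So $\LL\chi\to0$ in $L^2(\nu)$ as $R\to\infty$.

\subsection{The gradient is almost an eigenfunction.}

\begin{lemma}\label{lemflat}
$\E|A|^2=(1+o(1))I$ \ and \ $\E|Kv|^2=o(I)$.
\end{lemma}

\begin{proof}
Let $m=\E v$. The gradient of the Lebesgue density of $\nu$ is integrable, so that $m=\E\nabla U$. We first show that $|m|^2=o(I)$.

Let $w=-sm$, let $\nu'$ be the law of $Y+w$, and put $\delta_t=b(Y+tw)-b(Y)$ for $0\le t\le1$. By \eqref{eqlin2} with a constant $Z$, and by \eqref{eqcritical}, we have $|\E\delta_t|^2\le8\eps^2(L+1)I$. Since $0\le M\le2$, we also have $|\delta_1|^2\le2\<w,\delta_1\>$, whence $\E|\delta_1|^2=o(I)$. Now $\nabla U(Y+tw)-\nabla U(Y)=-tm-\delta_t/s$. Therefore
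\begin{align*}
H(\nu'|\pi)-H(\nu|\pi)&=\int_0^1\E\<\nabla U(Y+tw),w\>\,dt=-\frac s2|m|^2+o(I),\\
I(\nu'|\pi)&=\E\,|v-m-\delta_1/s|^2=I-|m|^2+o(I).
\end{align*}
As $\nu$ is a maximizer, $(1-s)|m|^2\le o(I)$.

Both $v$ and $\LL v$ are in $L^2(\nu)$. We integrate \eqref{eqeuler} against $\chi^2v$ and let $R\to\infty$, to get
$$\E|A|^2=I-\E\<Kv,v\>\le(1+2\eps)I .$$
By Lemma \ref{lemeuler}, $\nu$ satisfies the Poincar\'e inequality with constant $1$, so $\E|A|^2\ge I-|m|^2$. Thus $\E|A|^2=(1+o(1))I$ and $\E\<K_+v,v\>=o(I)$. The second statement follows from \eqref{eqK}.
\end{proof}

\subsection{Bochner's formula for the Hessian.}
Let $B$ be obtained from $A$ by truncating the eigenvalues to $[-\frac14,\frac14]$. This is the euclidean projection of $A$ on the convex set of symmetric matrices with operator norm at most $\frac14$. Hence $B$ is locally Lipschitz, and $\<\partial_kB,\partial_kA\>\ge|\partial_kB|^2$ almost everywhere. Also $B$ is the gradient, with respect to $A$, of the function $\Psi(A)=\frac12|A|^2-\frac12|A-B|^2$, and $0\le\Psi(A)\le\sqrt n\,|A|$.

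\begin{lemma}\label{lembochner}
If $\eps$ is small enough, $\E|\nabla B|^2\le1.26\,I$ \ and \ $\E|(\Id-M)B|^2\le3s\,I$.
\end{lemma}

\begin{proof}
Differentiating \eqref{eqeuler} gives
$$-\LL A+AK=A+A^2-\nabla(Kv).$$
Write $\Div_\nu X=\Div X+\<v-\nabla U,X\>$, this operator acting on matrices row by row. We integrate the equation against $\chi B$ and obtain
\begin{multline}\label{eqbochner}
\E\,\chi\big[\<\nabla B,\nabla A\>+\Tr(BAK)\big]=\E\,\chi\Tr(BA+BA^2)\\
+\E\<Kv,\Div_\nu(\chi B)\>+\E\,\Psi(A)\,\LL\chi .
\end{multline}
The last term tends to $0$ as $R\to\infty$. The first term on the right is at most $\frac54\E|A|^2$. Since $B^2\le BA\le A^2$, the left hand side is at least $Q_R-2\eps\,\E|A|^2$, where
$$Q_R=\E\,\chi\big[|\nabla B|^2+\Tr(B^2K_+)\big]<\infty .$$

For a compactly supported Lipschitz vector field $X$, two integrations by parts (after smoothing) give
$$\E(\Div_\nu X)^2=\E\Tr\big((\nabla X)^2\big)+\E\<(K-A)X,X\> .$$
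We apply this to the rows of $\chi B$. For large $R$ it yields
$$\E|\Div_\nu(\chi B)|^2\le\E|\nabla(\chi B)|^2+\Big(\frac1s+1\Big)\E|A|^2\le2Q_R+\frac2s\,\E|A|^2 .$$
By Lemma \ref{lemflat}, the middle term on the right of \eqref{eqbochner} is then at most $o(1)(Q_R+I)$. We absorb $Q_R$ and let $R\to\infty$:
$$\E|\nabla B|^2+\E\Tr(B^2K_+)\le\big(\tfrac54+o(1)\big)I .$$
This proves the first statement. For the second, $\Id-M=sK_+-2s\eps\,\Id$, and $|K_+B|^2\le\frac2s\Tr(B^2K_+)$ by \eqref{eqK}.
\end{proof}

\subsection{The truncation keeps most of the Hessian.}

\begin{lemma}\label{lemtrunc}
If $\eps$ is small enough, $\E|B|^2\ge0.9\,I$.
\end{lemma}

\begin{proof}
Let $S=10^4$. We apply Lemma \ref{lemobs} with $F=\sqrt S\,v$ and $\Gamma=\Id+16B^2$. On the eigenspaces of $A$ which are truncated, $\Gamma$ equals $2$. Hence
$$\sum_k\<\Gamma^{-1}\partial_kv,\partial_kv\>=\Tr(\Gamma^{-1}A^2)\le\tfrac12|A|^2+\tfrac12|B|^2 .$$
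Moreover $|\partial_k\Gamma|\le8|\partial_kB|$ and $\|\E[\xi|Z]\|_2^2\le2S\|\E[v|Z]\|_2^2+32\,\E|B|^2$. We divide by $S$ and use Lemmas \ref{lemflat} and \ref{lembochner}:
\begin{equation}\label{eqtrunc}
I\le2\big\|\E[v|Z]\big\|_2^2+\tfrac12\E|A|^2+\tfrac12\E|B|^2+\frac{74}S\,I .
\end{equation}
Note also that $\MI(Y;Z)\le SI$, by \eqref{eqmmse}.

To bound $\E[v|Z]$ we approximate $v$ by a difference of two vectors with controlled entropy. Let $t=s^{1/3}$ and let $P_t$ be the semigroup associated with $\pi$. By (F3) and the definition of $\DD$,
$$H(\nu P_t|\pi)-\DD\le e^{-2t}\big(H(\nu|\pi)-\DD\big)=\tfrac12e^{-2t}I,$$
so that $H(\nu|\pi)-H(\nu P_t|\pi)\ge(t-t^2)I$. Let $(Y,Y')$ be an optimal coupling of $\nu$ and $\nu P_t$, with $Y'$ and $Z$ independent given $Y$. Facts (F2) and (F3) give
$$\E\<v,Y-Y'\>\ge(t-t^2)I-o(I),\qquad\E|Y-Y'|^2\le t^2I+o(I).$$
Expanding the square, we get for small $\eps$
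$$\Big\|v-\frac{Y-Y'}t\Big\|_2^2\le2tI+o(I)\le3tI .$$

We now use \eqref{eqlin1} for the measure $\pi$, together with \eqref{eqcritical}. Since $H(Y'|\pi)\le H(Y|\pi)$ and $\MI(Y';Z)\le\MI(Y;Z)$, both $\|\E[Y|Z]\|_2^2$ and $\|\E[Y'|Z]\|_2^2$ are at most $4s(L+S)I$. By \eqref{eqchoices},
$$\big\|\E[v|Z]\big\|_2\le\Big(\sqrt{3t}+\frac{4\sqrt{s(L+S)}}t\Big)\sqrt I\le\frac{\sqrt I}{10}.$$
It remains to insert this bound and $\E|A|^2\le1.01\,I$ in \eqref{eqtrunc}.
\end{proof}

\subsection{End of the proof of Proposition \ref{propext}.}
For $0<\tau<1$ we apply Lemma \ref{lemobs} with $F=0$ and $\Gamma_\tau=c_\tau(B)$. Thus
$$\Sigma_\tau=(\Gamma_\tau-\Id)^{1/2},\qquad\xi_\tau=\Sigma_\tau G,\qquad Z_\tau=\xi_\tau+G'.$$
Since $\Gamma_\tau=\Id$ for $\tau\ge1$, integration in $\tau$ and Lemma \ref{lemmatrix} give
\begin{equation}\label{eqfinal}
99\,\E|B|^2\le\frac{125}2\,\E|\nabla B|^2+\int_0^1\big\|\E[\xi_\tau|Z_\tau]\big\|_2^2\,d\tau .
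\end{equation}
We show that the last integral is small. Put $r_\tau=\|\xi_\tau\|_2^2$. By Lemma \ref{lemmatrix}, $\int_0^1r_\tau\,d\tau=100\,\E|B|^2\le101\,I$. We decompose
$$\xi_\tau=(\Id-M)\xi_\tau+(M\xi_\tau-\zeta_\tau)+\zeta_\tau,\qquad\zeta_\tau=\frac{b(Y+\sqrt\eps\,\xi_\tau)-b(Y-\sqrt\eps\,\xi_\tau)}{2\sqrt\eps}.$$

For the first term, Lemmas \ref{lemmatrix} and \ref{lembochner} give
$$\int_0^1\|(\Id-M)\xi_\tau\|_2^2\,d\tau=100\,\E|(\Id-M)B|^2\le300\,sI .$$

Given $Y$, the second term is an odd function of $G$. Its derivative in $G$ is
$$\Big(M(Y)-\tfrac12M(Y+\sqrt\eps\,\xi_\tau)-\tfrac12M(Y-\sqrt\eps\,\xi_\tau)\Big)\Sigma_\tau .$$
By Lemma \ref{lemconv}(3) and $\Sigma_\tau^2\le N$, this matrix has Hilbert--Schmidt norm at most $6\sqrt{N\eps/s}\,|\xi_\tau|$. The gaussian Poincar\'e inequality yields
$$\|M\xi_\tau-\zeta_\tau\|_2^2\le\frac{36N\eps}s\,r_\tau .$$

For the third term we use \eqref{eqlin2} with $w=\pm\sqrt\eps\,\xi_\tau$. We have $\MI(Y;Z_\tau)\le r_\tau/2$ by \eqref{eqmmse}. With \eqref{eqcritical} and $\eps\le s$, we get
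$$\big\|\E[\zeta_\tau|Z_\tau]\big\|_2^2\le2\eps\,(LI+2r_\tau).$$

So the integral in \eqref{eqfinal} is at most $900\,sI+o(I)$, which is less than $I$ for small $\eps$. By Lemmas \ref{lembochner} and \ref{lemtrunc}, \eqref{eqfinal} then implies
$$89.1\,I\le78.75\,I+I .$$
This is impossible since $I>0$. All the conditions imposed on $\eps$ depend only on $L$. Proposition \ref{propext}, and with it Theorem \ref{thmmain}, is proved. \qed

\section{\bf Applications and examples.}\label{secappl}

\subsection{Wang's criterion.}

\begin{corollary}\label{corwang}
Assume {\bf C}$(\kappa)$. Suppose that for some positive $\lambda\ge C\kappa$,
$$\Lambda:=\sup_{|\theta|=1}\int e^{\lambda\<\theta,x\>^2}d\mu<\infty .$$
Then $\mu$ satisfies {\rm(LSI)} with $C_{LS}\le C\Lambda/\lambda$.
\end{corollary}

\begin{proof}
Since $tu\le\lambda u^2+t^2/(4\lambda)$, condition {\bf G}$(\sigma,D)$ holds with $\sigma^2=1/(2\lambda)$ and $D=\log\Lambda$. If $\lambda/\kappa$ is large enough, the exponential factor in Theorem \ref{thmmain}(3) is at most $\sqrt\Lambda$.
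\end{proof}

\begin{remark}
Let $\mu$ be centered and let $\sigma$ be the best constant in {\bf G}$(\sigma,0)$. Herbst's argument gives $2\sigma^2\le C_{LS}$. Hence, under {\bf C}$(\kappa)$, the best $C_{LS}$ and $\sigma^2$ agree up to a universal factor as soon as one of them is smaller than $c/\kappa$. \hfill$\diamondsuit$
\end{remark}

\subsection{Super Poincar\'e inequalities and concentration.}
The linear dependence on $D$ in Theorem \ref{thmmain}(1) and (2) allows us to go beyond the gaussian regime. The next two results do not reduce to the case $D=0$, even for log-concave measures.

\begin{corollary}\label{corspi}
Assume {\bf C}$(\kappa)$ for an arbitrary $\kappa\ge0$. Suppose that for some $b>2$,
$$\Lambda:=\sup_{|\theta|=1}\int e^{|\<\theta,x\>|^b}d\mu<\infty .$$
Then $\mu$ satisfies {\rm(SPI)} with
$$\beta(r)=\Lambda^C\exp\Big(C\,(C\kappa)^{\frac b{b-2}}+C\,r^{-\frac b{2(b-1)}}\Big).$$
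\end{corollary}

\begin{proof}
Let $C_0\ge1$ be the constant of Theorem \ref{thmmain}. We have $\lambda u^2\le|u|^b+\lambda^{b/(b-2)}$. So for positive $\lambda\ge C_0\kappa$ and $\mu(f^2)=1$, Theorem \ref{thmmain}(1) gives
$$p:=\log\frac1{\mu(|f|)^2}\le\Ent_\mu(f^2)\le\frac{C_0}{2\lambda}\,\EE(f,f)+C_0\big(\log\Lambda+\lambda^{\frac b{b-2}}\big),$$
the first inequality being Jensen's. Let $p_0=4C_0\big(\log\Lambda+(C_0\kappa)^{b/(b-2)}\big)$. If $p>p_0$, we choose $\lambda=(p/4C_0)^{(b-2)/b}$ and obtain $\EE(f,f)\ge c\,p^{2(b-1)/b}$. Thus for each $r>0$, either $r\EE(f,f)\ge1$ or $p\le p_0+Cr^{-b/(2(b-1))}$. In both cases \eqref{SPI} holds.
\end{proof}

The exponent $b/(2(b-1))$ is the one found in \cite{CGWW} when $V$ is comparable to $|x|^b$. Here the pointwise bounds on $V$ are replaced by an integrability condition on the marginals, and $\beta$ does not depend on $n$.

\begin{corollary}\label{cormoment}
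Let $\mu$ be log-concave, $p\ge2$, and $\sigma_q=\sup_{|\theta|=1}\|\<\theta,\cdot\>\|_{L^q(\mu)}$. Then every $1$-Lipschitz function $f$ satisfies
$$\|f-\mu(f)\|_{L^p(\mu)}\le C\,\sup_{q\ge p}\sqrt{p/q}\;\sigma_q .$$
\end{corollary}

\begin{proof}
Let $\sigma=\sup_{q\ge p}\sigma_q/\sqrt q$. For a unit vector $\theta$ and $q\ge p$, Markov's inequality gives $\mu(|\<\theta,x\>|>e\sigma\sqrt q)\le e^{-q}$. Hence $\int\exp(\<\theta,x\>^2/(2e^2\sigma^2))\,d\mu\le e^p$, and {\bf G}$(e\sigma,p)$ holds. We apply Theorem \ref{thmmain}(2) to $\mu$ conditioned on $\{\pm(f-\mu(f))\ge t\}$. It gives $\mu(|f-\mu(f)|\ge t)\le2\exp(p-t^2/(C\sigma^2))$, and it remains to integrate.
\end{proof}

\subsection{On the assumptions.}

\begin{remark}\label{remsharp}
(1) Some curvature assumption is needed. The mixture $\frac12(\gamma_1+\gamma_2)$ satisfies {\bf G}$(\sqrt2,0)$, and its Poincar\'e constant is exponentially large in $n$.

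(2) The product $\kappa\sigma^2$ has to be small, already on the line (compare \cite{CW}). Let $V(x)=x^2(2+\sin(10\log|x|))$, up to normalization. Then $V'$ is Lipschitz and {\bf G}$(\sigma,0)$ holds for some $\sigma$. The potential has a strict local minimum $x_0>0$, and $V(\ell x)=\ell^2V(x)$ for $\ell=e^{\pi/5}$. Let $f$ equal $1$ near $x_0$ and have small support, and put $f_k=f(\cdot/\ell^k)$. Then $\EE(f_k,f_k)/\mu(f_k^2)\to0$ while $\Ent_\mu(f_k^2)/\mu(f_k^2)\to\infty$. So no (DLSI) holds.

(3) The KLS theorem has no extension of this type. For $m\ge4$ the potential $m\log(1+|x|/m)$ on the line gives a measure satisfying {\bf C}$(1/m)$, with variance bounded uniformly in $m$. Its tails are polynomial, so it satisfies no Poincar\'e inequality. \hfill$\diamondsuit$
\end{remark}

\begin{remark}
Two questions are left open. We do not know the best threshold for $\lambda/\kappa$ in Corollary \ref{corwang}; in Wang's dimension dependent criterion it is $1/2$, by \cite{CW}. Nor do we obtain Corollary \ref{corspi} for $1<b<2$ and $\kappa=0$. The observations $Z_\tau$ may carry much more entropy than $\nu$ itself, so the proof needs a logarithmic Sobolev inequality at all high levels of entropy, and this is not available when $b<2$. \hfill$\diamondsuit$
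\end{remark}

\end{document}
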